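\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\Add}{\textup{Add}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\GCH}{\textup{\textsf{GCH}}}
\newcommand{\CH}{\textup{\textsf{CH}}}
\newcommand{\SCH}{\textup{\textsf{SCH}}}
\newcommand{\DSS}{\textup{\textsf{DSS}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
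\newcommand{\cat}{{}^\frown}
\newcommand{\M}{\mathbb M}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}

\title{Where Disjoint Stationary Sequences Can Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Forcing, large cardinals, disjoint stationary sequences}
\subjclass[2020]{03E05, 03E35, 03E55}

\begin{document}

\begin{abstract}
We use Mahlo cardinals to obtain disjoint stationary sequences on any prescribed set of successors of regular uncountable cardinals, and nowhere else. We prove in $\ZFC$ that such a sequence on $\mu^+$ requires $\mu^{\aleph_0}>\mu$, so these sequences cannot exist everywhere. We also use supercompact cardinals to obtain them on a proper class of cardinals in a model of $\CH$.
\end{abstract}

\maketitle

\section{Introduction and Background}

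A disjoint stationary sequence on $\mu^+$ assigns pairwise disjoint stationary subsets of $P_\mu(\alpha)$ to stationarily many $\alpha<\mu^+$ of cofinality $\mu$. We write $\DSS(\mu^+)$ if there is one. Krueger \cite{Krueger} isolated the notion after his work with Friedman on disjoint club sequences \cite{FK}. He showed that it implies the failure of approachability, forced it at the successor of any single regular uncountable cardinal, and asked about successive cardinals. Levine \cite{Levine} obtained $\DSS(\aleph_2)\wedge\DSS(\aleph_3)$ from two Mahlo cardinals. Jakob \cite{Jakob} then obtained $\DSS(\aleph_{n+2})$ for all $n<\omega$ from countably many, which is the strongest earlier result known to us.

Our first theorem removes the bound $\aleph_\omega$ and also controls the cardinals at which the principle fails.

\begin{theorem}\label{patterns}
Assume $\GCH$ and that there is a proper class of Mahlo cardinals. Let $X$ be any set of ordinals. Then there is a forcing extension in which, for every $\alpha>0$ such that $\aleph_\alpha$ is regular,
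\[
\DSS(\aleph_{\alpha+1})\iff\alpha\in X.
\]
\end{theorem}

The proof uses one Mahlo cardinal for each instance of $\DSS$. This is optimal: $\DSS(\mu^+)$ refutes $\square_\mu$, and so it implies that $\mu^+$ is Mahlo in $L$ (see \cite[Section 1]{Levine}).

The earlier arguments find the stationary sets in an intermediate model and then preserve them using closure and chain conditions. This runs into a difficulty at $\mu=\aleph_{\omega+1}$, where the collapses below $\mu$ are neither $\mu$-closed nor $\mu$-cc. We prove stationarity directly in the final model. To treat an ordinal $\delta$, we absorb all collapses below $\delta$ into the ground model, build a tree of conditions for the remaining ones, and let a new $\omega$-sequence choose a branch.

Levine and Jakob also separated two variants of internal approachability in their models. Jakob did so for all $\mu=\aleph_{n+1}$ and $\Theta>\mu$. This extends as well:

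\begin{theorem}\label{separation}
In the model of Theorem~\ref{patterns}, suppose that $\alpha\in X$, that $\mu=\aleph_\alpha$ is regular and uncountable, and that $\Theta>\mu$ is regular. Then stationarily many $N\in[H(\Theta)]^\mu$ are internally stationary but not internally club.
\end{theorem}

It is natural to ask whether $X$ can be the class of all ordinals. The failure of approachability at $\mu^+$ implies $\mu^{<\mu}>\mu$, but that inequality is consistent for all regular uncountable $\mu$ at once. We find a stronger restriction.

\begin{theorem}\label{bound}
If $\mu$ is regular and $\mu^{\aleph_0}=\mu$, then $\DSS(\mu^+)$ fails.
\end{theorem}

Hence $\DSS((\sigma^{\aleph_0})^{++})$ fails for every infinite cardinal $\sigma$. Also, $\DSS(\aleph_n)$ implies $2^{\aleph_0}\ge\aleph_n$ for $2\le n<\omega$, so the large continuum in the models of Levine and Jakob is unavoidable. Under the singular cardinal hypothesis $\SCH$, the theorem says that $\DSS(\mu^+)$ implies $\mu<2^{\aleph_0}$. Thus Theorem~\ref{patterns} treats the general case as long as $\SCH$ holds, since there can then be only a set of instances. Our last theorem shows that without $\SCH$ there can be a proper class of them, including arbitrarily long intervals.

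\begin{theorem}\label{properclass}
Assume $\GCH$ and let $\theta$ be a Mahlo limit of supercompact cardinals. Then there is a forcing extension in which $\theta$ is inaccessible and $V_\theta$ satisfies $\CH$ together with the following: There is a proper class of strong limit cardinals $\kappa$ of cofinality $\omega$ such that $\DSS(\mu^+)$ holds for every regular $\mu$ with $\kappa<\mu<\kappa^{+\kappa}$.
\end{theorem}

The rest of this section collects definitions and tools. Theorems \ref{patterns} and \ref{separation} are proved in Section~\ref{sec-forcing}, Theorem~\ref{bound} in Section~\ref{sec-bound}, and Theorem~\ref{properclass} in Section~\ref{sec-class}.

\subsection{Basic Definitions}

We refer to \cite{Jech} for forcing and large cardinals. Stronger conditions are smaller. A poset is \emph{$\sigma$-closed} if descending sequences of length less than $\sigma$ have lower bounds. We write $P_\mu(Y)$ for the set of subsets of $Y$ of size less than $\mu$. In the next two definitions, $\mu$ is regular and uncountable.

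\begin{definition}
A \emph{disjoint stationary sequence} on $\mu^+$ is a sequence $\seq{\mathcal S_\alpha}{\alpha\in S}$ of pairwise disjoint sets, where $S\subseteq\mu^+\cap\cof(\mu)$ is stationary and each $\mathcal S_\alpha$ is a stationary subset of $P_\mu(\alpha)$.
\end{definition}

\begin{definition}
A set $N$ of size $\mu$ is \emph{internally unbounded}, \emph{internally stationary}, or \emph{internally club} if $N\cap P_\mu(N)$ respectively is cofinal, is stationary, or contains a club in $P_\mu(N)$.
\end{definition}

To refute $\DSS$ we use a pressing-down argument of the kind found in \cite{FK,Krueger}.

\begin{lemma}\label{thin}
Let $\mu$ be regular and uncountable. Suppose $\X\subseteq P_\mu(\mu^+)$ satisfies $|\X\cap P(\gamma)|\le\mu$ for all $\gamma<\mu^+$, and $\X$ contains a club in $P_\mu(\alpha)$ for every $\alpha\in\mu^+\cap\cof(\mu)$. Then $\DSS(\mu^+)$ fails.
\end{lemma}

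\begin{proof}
Given a disjoint stationary sequence $\seq{\mathcal S_\alpha}{\alpha\in S}$, choose $x_\alpha\in\mathcal S_\alpha\cap\X$. These sets are distinct and $x_\alpha$ is bounded in $\alpha$. By Fodor's Lemma, $\mu^+$ many of them are subsets of a single $\gamma<\mu^+$, a contradiction.
\end{proof}

\subsection{Projections and Preservation}

A \emph{projection} $\pi:\P\to\Q$ is a map preserving the order and the top element such that whenever $q\le\pi(p)$, there is $p'\le p$ with $\pi(p')\le q$. In this case a $\P$-generic induces a $\Q$-generic, and every $\Q$-generic is induced by a $\P$-generic in some further extension.

For regular uncountable $\sigma$, stationary subsets of $\sigma$ are preserved by $\sigma$-closed forcings and by $\sigma$-cc forcings. We need two more standard facts.

\begin{fact}[Easton's Lemma]
Let $\sigma$ be regular and uncountable, let $\P$ be $\sigma$-cc, and let $\Q$ be $\sigma$-closed. Then $\Q$ forces that $\P$ is $\sigma$-cc, and every sequence of ordinals of length less than $\sigma$ in the extension by $\P\times\Q$ belongs to the extension by $\P$.
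\end{fact}

\begin{fact}[Menas \cite{Menas}]\label{menas}
Let $\mu$ be regular and uncountable and let $|Y|\ge\mu$. A set $\mathcal S\subseteq P_\mu(Y)$ is stationary if and only if for each $f:[Y]^{<\omega}\to P_\mu(Y)$ some $x\in\mathcal S$ is \emph{closed under $f$}, meaning that $f(w)\subseteq x$ for all $w\in[x]^{<\omega}$. If $Y\subseteq Z$ and $C$ is club in $P_\mu(Z)$, then $\{x\cap Y:x\in C\}$ contains a club in $P_\mu(Y)$.
\end{fact}

\subsection{Coding a Sequence by a Small Set}

Gitik \cite{Gitik85} showed that adding a real makes the ground model costationary in $P_\mu(\mu^+)$. The underlying technique, which appears in work of Baumgartner and Taylor \cite{BT}, is to split stationary sets along a tree. We need a version of the combinatorial part of that argument.

\begin{lemma}\label{tree}
Let $\nu<\mu<\delta$ be infinite cardinals with $\mu$ and $\delta$ regular. Let $\seq{x_a}{a\in{}^{<\omega}\delta}$ be elements of $P_\mu(\delta)$ such that $\ran a\subseteq x_a$, and $x_a\subseteq x_{a'}$ whenever $a\subseteq a'$. For $c\in{}^\omega\delta$ put $x_c=\bigcup_n x_{c\rest n}$, and suppose that
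\[
|\{x_c\cap\beta:c\in{}^\omega\delta\}|<\delta\quad\text{for all }\beta<\delta.
\]
Then there are a map $e:{}^{<\omega}\nu\to{}^{<\omega}\delta$ with $e(\emptyset)=\emptyset$ and ordinals $\xi_{s\cat k}$ such that for all $s\in{}^{<\omega}\nu$ and $k<\nu$:
\begin{enumerate}[(a)]
\item $e(s\cat k)$ properly extends $e(s)$,
\item $\xi_{s\cat k}\in x_{e(s\cat k)}$,
\item if $j<k$ and $s\cat j\subseteq t\in{}^{<\omega}\nu$, then $\xi_{s\cat k}\notin x_{e(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_\emptyset=\delta\cap\cof(\omega)$, and for $\alpha\in S_\emptyset$ fix an increasing cofinal map $c_\alpha:\omega\to\alpha$. Along with $e$ we construct stationary sets $S_s$, decreasing along branches, such that $e(s)\subseteq c_\alpha$ for all $\alpha\in S_s$.

Suppose $e(s)$ and $S_s$ are given. Let $B$ be the set of $\xi<\delta$ for which there is a finite sequence $a^\xi\supsetneq e(s)$ with last entry $\xi$ such that $\{\alpha\in S_s:a^\xi\subseteq c_\alpha\}$ is stationary. Then $B$ is unbounded in $\delta$. Indeed, if $\beta<\alpha\in S_s$, then some initial segment of $c_\alpha$ properly extends $e(s)$ and ends above $\beta$. For a given $\beta$ we can fix the length of this segment on a stationary set, and then fix its entries by finitely many applications of Fodor's Lemma.

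Choose $\beta<\delta$ with $|B\cap\beta|\ge\mu$. By the hypothesis on traces, for each $\xi\in B\cap\beta$ there are a stationary $S^\xi\subseteq S_s$ and a set $z^\xi$ such that $a^\xi\subseteq c_\alpha$ and $x_{c_\alpha}\cap\beta=z^\xi$ for all $\alpha\in S^\xi$. Since $|z^\xi|<\mu$ and $\nu<\mu$, we can choose by recursion on $k<\nu$
\[
\zeta_k\in(B\cap\beta)\setminus\bigcup_{j<k}z^{\zeta_j}.
\]
Let $\xi_{s\cat k}=\zeta_k$, $e(s\cat k)=a^{\zeta_k}$, and $S_{s\cat k}=S^{\zeta_k}$. Then (a) and (b) hold. For (c), take $\alpha\in S_t\subseteq S^{\zeta_j}$. We have $x_{e(t)}\cap\beta\subseteq x_{c_\alpha}\cap\beta=z^{\zeta_j}$, whereas $\zeta_k\in\beta\setminus z^{\zeta_j}$.
\end{proof}

\section{A Mitchell Forcing for Many Cardinals}\label{sec-forcing}

\subsection{Defining the Forcing}\label{setup}

Fix the following objects in $V$:
\begin{itemize}
\item an infinite cardinal $\nu$ such that $2^\sigma=\sigma^+$ for all cardinals $\sigma\ge\nu$;
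\item a set $A$ of regular cardinals above $\nu$;
\item Mahlo cardinals $\lambda_\mu>\mu$ for $\mu\in A$, such that $\lambda_\mu\le\mu'$ whenever $\mu<\mu'$ are in $A$;
\item a $\nu^+$-cc complete Boolean algebra $\B$ forcing $|{}^\omega\nu|\ge\Lambda$, where $\Lambda=\sup_{\mu\in A}\lambda_\mu$.
\end{itemize}
All of our consistency results come from the next theorem.

\begin{theorem}\label{general}
There is a poset $\M$ projecting onto $\B^+=\B\setminus\{0\}$ such that if $G$ is $\M$-generic and $g$ is the induced $\B$-generic, then the following hold in $V[G]$:
\begin{enumerate}
\item Every $\nu$-sequence of ordinals belongs to $V[g]$.
\item A $V$-cardinal above $\nu$ is collapsed if and only if it lies in an interval $(\mu,\lambda_\mu)$ with $\mu\in A$. The other $V$-regular cardinals above $\nu$ remain regular.
\item For regular $\mu>\nu$, $\DSS(\mu^+)$ holds if and only if $\mu\in A$.
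\item For $\mu\in A$ and regular $\Theta>\mu$, stationarily many $N\in[H(\Theta)]^\mu$ are internally stationary but not internally club.
\end{enumerate}
\end{theorem}

As in Levine's forcing $\M^+$ \cite{Levine}, each inaccessible $\delta$ will be collapsed just after a new $\omega$-sequence appears. As in Jakob's model \cite{Jakob}, the intervals are treated side by side. The analysis by a termspace is due to Abraham \cite{Abraham}.

For $\mu\in A$ let $D_\mu$ be the set of inaccessible cardinals in $(\mu,\lambda_\mu)$, and let $D=\bigcup_{\mu\in A}D_\mu$. Call a $V$-regular cardinal $\sigma>\nu$ \emph{surviving} if it lies in none of the intervals $(\mu,\lambda_\mu)$. This includes $\nu^+$, each $\mu\in A$, and each $\lambda_\mu$. If $\sigma$ is surviving, the next surviving cardinal is denoted $\sigma^*$. Thus $\sigma^*=\lambda_\sigma$ if $\sigma\in A$, and $\sigma^*=\sigma^+$ otherwise.

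\begin{proposition}\label{subalgebras}
There are an increasing sequence $\seq{\B_\delta}{\delta\in D}$ of complete subalgebras of $\B$ with $|\B_\delta|\le\delta$, and $\B_\delta$-names $\dot r_\delta$ for elements of ${}^\omega\nu$, such that $\Vdash_\B\dot r_\delta\notin V[\dot r_\gamma]$ whenever $\gamma<\delta$ are in $D$.
\end{proposition}

\begin{proof}
We use recursion on $\delta\in D$. By the chain condition, a subset of $\B$ of size at most $\delta$ generates a complete subalgebra of size at most $\delta^\nu=\delta$. Let $\mathbb C$ be the one generated by $\bigcup_{\gamma\in D\cap\delta}\B_\gamma$. Counting names, we see that the extension by $\mathbb C$ has at most $\delta$ elements of ${}^\omega\nu$. Since $\delta<\Lambda$ and $\B$ preserves cardinals above $\nu$, there is a $\B$-name $\dot r_\delta$ for an element of ${}^\omega\nu$ outside that extension. Let $\B_\delta$ be generated by $\mathbb C$ and the Boolean values $\|\dot r_\delta(n)=k\|$ for $n<\omega$ and $k<\nu$.
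\end{proof}

For $\delta\in D_\mu$, let $T_\delta$ be the set of $\B_\delta$-names for functions from an ordinal below $\mu$ into $\delta$. We identify names that are forced to be equal. By the chain condition, such a name $\tau$ has fewer than $\mu$ nonzero Boolean values $\|(i,\xi)\in\tau\|$. Therefore $|T_\delta|\le\delta$.

\begin{definition}
The poset $\T$ consists of the functions $q$ such that:
\begin{enumerate}
\item $\dom q\subseteq D$ and $q(\delta)\in T_\delta$ for all $\delta\in\dom q$,
\item $|\dom q\cap\sigma^*|<\sigma$ for every surviving $\sigma$.
\end{enumerate}
We let $q'\le_\T q$ if $\dom q'\supseteq\dom q$ and $\Vdash_\B q'(\delta)\supseteq q(\delta)$ for all $\delta\in\dom q$.

The poset $\M$ consists of the pairs $(b,q)\in\B^+\times\T$. We let $(b',q')\le_\M(b,q)$ if:
\begin{enumerate}[(i)]
\item $b'\le b$ and $\dom q'\supseteq\dom q$,
\item $b'\Vdash_\B q'(\delta)\supseteq q(\delta)$ for all $\delta\in\dom q$.
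\end{enumerate}
For an ordinal $\eta$, the suborders $\T_{<\eta}$ and $\T_{\ge\eta}$ of $\T$ are given by $\dom q\subseteq\eta$ and $\dom q\cap\eta=\emptyset$ respectively. The suborder $\M_{\ge\eta}$ of $\M$ is given by $q\in\T_{\ge\eta}$.
\end{definition}

Note that $\T\cong\T_{<\eta}\times\T_{\ge\eta}$ and that $(b,q)\mapsto b$ is a projection from $\M$ onto $\B^+$.

\begin{proposition}\label{projections}
If $(b',q')\le_\M(b,q)$, then there is $q''\le_\T q$ with the same domain as $q'$ such that $(b',q'')$ and $(b',q')$ extend each other in $\M$. Consequently, for every $\eta$ the natural maps
\[
\B^+\times\T\longrightarrow\T_{<\eta}\times\M_{\ge\eta}\longrightarrow\M
\]
are projections.
\end{proposition}

\begin{proof}
For $\delta\in\dom q$, let $q''(\delta)$ be the $\B_\delta$-name that evaluates to $q'(\delta)$ if $q'(\delta)\supseteq q(\delta)$, and to $q(\delta)$ otherwise. For the other $\delta\in\dom q'$ let $q''(\delta)=q'(\delta)$. Then $q''\le_\T q$, and $b'$ forces $q''(\delta)=q'(\delta)$ for all $\delta$. The two maps split $q$ at $\eta$ and reassemble it. They preserve the order, and replacing $q'$ by $q''$ gives the lifting property for each of them.
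\end{proof}

\begin{proposition}\label{factors}
Let $\sigma$ be surviving.
\begin{enumerate}
\item $\T_{\ge\sigma}$ is $\sigma$-closed. For every $\eta$, both $\T_{<\eta}$ and $\T_{\ge\eta}$ are $\nu^+$-closed.
\item $|\T_{<\sigma}|\le\sigma$.
\item If $\mu\in A$ and $\eta\in D_\mu\cup\{\lambda_\mu\}$, then $\T_{<\eta}$ is $\eta$-cc.
\item $\B^+\times\T_{<\sigma^*}$ is $\sigma^*$-cc.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given a descending sequence in $\T_{\ge\sigma}$ of length less than $\sigma$, take the union of the domains, and at each coordinate take the name for the union of the entries. A coordinate $\delta\ge\sigma$ belongs to some $D_\mu$ with $\mu\ge\sigma$, and $\B_\delta$ preserves the regularity of $\mu$, so this name is in $T_\delta$. The support requirement holds at surviving $\rho\ge\sigma$ by regularity, and at surviving $\rho<\sigma$ because $\rho^*\le\sigma$. Since $\T=\T_{\ge\nu^+}$, the same lower bounds give the second assertion.

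(2) Conditions in $\T_{<\sigma}$ have domains of size less than $\sigma$, and $\sigma^{<\sigma}=\sigma$.

(3) Conditions in $\T_{<\eta}$ have domains of size less than $\mu$, and $\eta>\mu$ is inaccessible. So among any $\eta$ conditions there are $\eta$ many whose domains form a $\Delta$-system. There are fewer than $\eta$ possible restrictions to the root, so two of the conditions agree there. Their union extends both.

(4) By (2) or (3), $\T_{<\sigma^*}$ is $\sigma^*$-cc. By (1) and Easton's Lemma, it forces that $\B$ is $\nu^+$-cc.
\end{proof}

\begin{proposition}\label{preservation}
Let $g\times J$ be $\B^+\times\T$-generic, let $G$ be the induced $\M$-generic, and let $W=V[g\times J]$. The following hold in $V[G]$, in $W$, and in every model of $\ZFC$ between them:
\begin{enumerate}
\item Every $\nu$-sequence of ordinals is in $V[g]$.
\item If $\mu\in A$, then every ordinal below $\lambda_\mu$ has size at most $\mu$.
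\item Every surviving cardinal is regular.
\item If $\sigma$ is surviving, then every set of ordinals of size less than $\sigma$ is contained in a set in $V$ of $V$-cardinality less than $\sigma$.
\item If $\mu\in A$, then $\lambda_\mu=\mu^+$ and $D_\mu$ is a stationary subset of $\lambda_\mu\cap\cof(\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Easton's Lemma gives (1). For $\delta\in D_\mu$, a density argument shows that $\bigcup\{q(\delta)^g:(b,q)\in G,\ \delta\in\dom q\}$ maps an ordinal $\le\mu$ onto $\delta$. This gives (2). It suffices to check (3), (4), and the stationarity in (5) in $W$.

(3) Suppose $\rho$ is surviving and $\sigma=\cf^W(\rho)<\rho$. By (1) and the chain condition of $\B$, we have $\sigma>\nu$. By (2), $\sigma$ is surviving, so $\sigma^*\le\rho$. By Easton's Lemma, a cofinal map $\sigma\to\rho$ lies in the extension by $\B^+\times\T_{<\sigma^*}$. This contradicts the $\sigma^*$-cc of that poset.

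(4) Let $U=V[J\cap\T_{\ge\sigma}]$. In $U$, the algebra $\B$ is $\nu^+$-cc and $|\T_{<\sigma}|\le\sigma$, so $W$ is a $\sigma^+$-cc extension of $U$. Hence a set $y\in W$ of fewer than $\sigma$ ordinals is contained in the range of an ordinal-valued function $h\in U$ with domain $\sigma$. By (3), $y\subseteq h[\eta]$ for some $\eta<\sigma$. Finally, $h\rest\eta\in V$ because $\T_{\ge\sigma}$ is $\sigma$-closed.

(5) The set $D_\mu$ is stationary in $V$, and $W$ is obtained by a $\lambda_\mu$-closed forcing followed by a $\lambda_\mu$-cc forcing. We have $\lambda_\mu=\mu^+$ by (2) and (3). Each $\delta\in D_\mu$ is regular in $V$, so it has cofinality $\mu$ by (2) and (4).
\end{proof}

\subsection{Finding the Stationary Sets}

We come to the main lemma. For a set of ordinals $x$ in a generic extension, $V[x]$ is the least model of $\ZFC$ that includes $V$ and has $x$ as an element.

\begin{lemma}\label{mainlemma}
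Let $\mu\in A$, let $\delta\in D_\mu$, and let $\dot r$ be a $\B_\delta$-name for an element of ${}^\omega\nu$. Then $\M$ forces that $\{x\in P_\mu(\delta):V[x]=V[\dot r]\}$ is stationary.
\end{lemma}

\begin{proof}
Let $\X=P_\mu(\delta)^V$. We show that $\T_{<\delta}\times\M_{\ge\delta}$ forces the following:
\begin{itemize}
\item[$(*)$] For every $f:[\delta]^{<\omega}\to P_\mu(\delta)$ there is a set $x$, contained in a member of $\X$ and closed under $f$, such that $V[x]=V[\dot r]$.
\end{itemize}
This suffices by Fact~\ref{menas} and Proposition~\ref{projections}. Indeed, any extension by $\M$ lies inside an extension by $\T_{<\delta}\times\M_{\ge\delta}$ with the same $\B$-generic $g$, and the set $x$ given by $(*)$ belongs to $V[g]$.

Let $H$ be $\T_{<\delta}$-generic and work in $V[H]$. Every $\nu$-sequence of elements of $V$ belongs to $V$. Hence $\T_{\ge\delta}$ is still $\nu^+$-closed, and $\X$ is closed under unions of size at most $\nu$. The algebra $\B$ is still $\nu^+$-cc by Easton's Lemma. The cardinals $\delta$ and $\mu$ are regular by Propositions \ref{factors}(3) and \ref{preservation}(3). Fix $(b^*,q_\emptyset)\in\M_{\ge\delta}$ and an $\M_{\ge\delta}$-name $\dot f$ for a function $[\delta]^{<\omega}\to P_\mu(\delta)$.

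\begin{claim}\label{step}
For all $q\in\T_{\ge\delta}$ and $x\in\X$, there are $q'\le_\T q$ in $\T_{\ge\delta}$ and $x'\supseteq x$ in $\X$ such that $(1,q')$ forces $\dot f(w)\subseteq x'$ for all $w\in[x]^{<\omega}$.
\end{claim}

\begin{proof}
Let $\dot y$ name $\bigcup\{\dot f(w):w\in[x]^{<\omega}\}$. By Proposition~\ref{preservation}(3) and (4), $\dot y$ is forced to be contained in a member of $\X$. We choose pairwise incompatible $b_i\in\B^+$, a $\le_\T$-descending sequence of $q_i\in\T_{\ge\delta}$ below $q$, and sets $y_i\in\X$, such that $(b_i,q_i)\Vdash\dot y\subseteq y_i$.

At stage $i<\nu^+$, stop if $\{b_j:j<i\}$ is a maximal antichain. Otherwise take $b$ incompatible with all these $b_j$, and take a lower bound $\bar q$ of $q$ and the $q_j$. Extend $(b,\bar q)$ to a condition $(b_i,q_i)$ forcing $\dot y\subseteq y_i$ for some $y_i\in\X$. By Proposition~\ref{projections} we may assume $q_i\le_\T\bar q$.

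The construction stops before $\nu^+$. Let $q'$ be a lower bound of the $q_i$ and let $x'=x\cup\bigcup_iy_i$. Every extension of $(1,q')$ is compatible with some $(b_i,q_i)$, so $(1,q')\Vdash\dot y\subseteq x'$.
\end{proof}

Define $(q_a,x_a)$ for $a\in{}^{<\omega}\delta$ by recursion. Start with $q_\emptyset$ and $x_\emptyset=\emptyset$, and obtain $(q_{a\cat\xi},x_{a\cat\xi})$ by applying Claim~\ref{step} to $q_a$ and $x_a\cup\{\xi\}$. For $c\in{}^\omega\delta$, the set $\bigcup_nx_{c\rest n}$ belongs to $V$. Since $|P(\beta)^V|<\delta$ for all $\beta<\delta$, Lemma~\ref{tree} applies in $V[H]$. Let $e$ and the ordinals $\xi_{s\cat k}$ be as in that lemma, and put
\[
u_s=q_{e(s)},\qquad z_s=x_{e(s)}\qquad(s\in{}^{<\omega}\nu).
\]
The families $\langle u_s\rangle$, $\langle z_s\rangle$, and $\langle\xi_{s\cat k}\rangle$ each consist of $\nu$ elements of $V$. Therefore \emph{they belong to $V$}.

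In $V$, define $q^*$ with domain $\bigcup_s\dom u_s$ as follows. For $\gamma$ in this domain, let $q^*(\gamma)$ name the union of the interpretations of the names
\[
u_{\dot r\rest n}(\gamma)\qquad(n<\omega,\ \gamma\in\dom u_{\dot r\rest n}).
\]
This can be taken to be a $\B_\gamma$-name, because $\gamma\ge\delta$ and so $\dot r$ is a $\B_\gamma$-name. It names the union of a countable chain, so $q^*(\gamma)\in T_\gamma$. The domain of $q^*$ is a union of $\nu$ domains of conditions, so it meets the support requirement. Thus $q^*\in\T_{\ge\delta}$ and $q^*\le_\T u_\emptyset=q_\emptyset$. Moreover,
\begin{equation}\label{branch}
(b,q^*)\le_\M(1,u_s)\quad\text{whenever }0<b\le\|s\subseteq\dot r\|.
\end{equation}

Let $G'$ be $\M_{\ge\delta}$-generic over $V[H]$ with $(b^*,q^*)\in G'$. Let $r$ and $f$ be the interpretations of $\dot r$ and $\dot f$, and put
\[
x=\bigcup_{n<\omega}z_{r\rest n}.
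\]
Then $x\subseteq\bigcup_sz_s\in\X$. By \eqref{branch}, $(1,u_{r\rest n})\in G'$ for all $n$. Any finite $w\subseteq x$ is contained in some $z_{r\rest n}$. Since $e(r\rest(n+1))$ properly extends $e(r\rest n)$, the condition $(1,u_{r\rest(n+1)})$ forces $\dot f(w)\subseteq z_{r\rest(n+1)}$. So $x$ is closed under $f$.

Clearly $x\in V[r]$. Conversely, (b) and (c) of Lemma~\ref{tree} show that $r(n)$ is the largest $k<\nu$ with $\xi_{(r\rest n)\cat k}\in x$. This recovers $r$ by recursion in $V[x]$, so $V[x]=V[r]$. As $(b^*,q_\emptyset)$ and $\dot f$ were arbitrary, $(*)$ is forced.
\end{proof}

\subsection{Proving the First Two Theorems}

\begin{proof}[Proof of Theorem~\ref{general}]
Parts (1) and (2) follow from Proposition~\ref{preservation}, once we note that a singular cardinal above $\nu$ and outside the intervals $(\mu,\lambda_\mu)$ is a limit of surviving cardinals.

For (3), first let $\mu\in A$. In $V[G]$ define
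\[
\mathcal S_\delta=\{x\in P_\mu(\delta):V[x]=V[r_\delta]\}\qquad(\delta\in D_\mu).
\]
These sets are stationary by Lemma~\ref{mainlemma} and pairwise disjoint by Proposition~\ref{subalgebras}. By Proposition~\ref{preservation}(5), they form a disjoint stationary sequence $\vec{\mathcal S}$ on $\mu^+$.

Now let $\mu>\nu$ be regular in $V[G]$ with $\mu\notin A$. Then $\mu$ and $(\mu^+)^V$ are surviving. Let $\X=P_\mu(\mu^+)^V$. Since $\mu^{<\mu}=\mu$ in $V$, we have $|\X\cap P(\gamma)|\le\mu$ for all $\gamma<\mu^+$. If $\mu\le\alpha<\mu^+$ and $h:\mu\to\alpha$ is a bijection in $V$, then $\{h[i]:i<\mu\}\subseteq\X$ is club in $P_\mu(\alpha)$ in $V[G]$. So $\DSS(\mu^+)$ fails by Lemma~\ref{thin}.

For (4) we follow the outline of the corresponding arguments in \cite{Krueger,Levine,Jakob}. Let $\mu\in A$, let $\lambda=\lambda_\mu$, and let $\Theta\ge\lambda$ be surviving. Fix $(b,q)\in\M$ and a name $\dot C$ for a club in $[H(\Theta)]^\mu$. It suffices to find a generic $G$ containing $(b,q)$ such that $\dot C^G$ has a member of the required kind.

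Let $\chi$ be a large regular cardinal. Since $\lambda$ is Mahlo, there is $\K\prec H(\chi)$ such that $\delta=\K\cap\lambda\in D_\mu$, $|\K|=\delta$, and ${}^{<\delta}\K\subseteq\K$. We choose it to contain $\M$ and its defining parameters, as well as $\mu$, $\Theta$, $(b,q)$, $\dot C$, and a name for $\vec{\mathcal S}$. Starting from the part of $q$ above $\lambda$, build a descending $\delta$-sequence in $\T_{\ge\lambda}\cap\K$ that meets every dense open subset of $\T_{\ge\lambda}$ in $\K$. Let $u\in\T_{\ge\lambda}$ be a lower bound. Take a $\B^+\times\T$-generic containing $(b,(q\rest\lambda)\cup u)$, and let $G$ be the induced $\M$-generic.

\begin{claim}\label{nonew}
$\K[G]\cap\lambda=\delta$.
\end{claim}

\begin{proof}
Let $\tau\in\K$ name an ordinal below $\lambda$, and regard it as a $\B^+\times\T$-name. The poset $\T_{\ge\lambda}$ forces that $\B^+\times\T_{<\lambda}$ is $\lambda$-cc. Hence the set of $v\in\T_{\ge\lambda}$ such that $(1,v)\Vdash\tau<\beta$ for some $\beta<\lambda$ is dense and open. It belongs to $\K$, so $u$ extends some such $v\in\K$. The least corresponding $\beta$ is in $\K\cap\lambda=\delta$.
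\end{proof}

Work in $V[G]$ and let $N=\K[G]\cap H(\Theta)$. The model $\K[G]\prec H(\chi)$ has size $\mu$, includes $\mu$, and has $\dot C^G$ as an element. Hence $N\in\dot C^G$.

\begin{claim}
$N$ is internally stationary.
\end{claim}

\begin{proof}
Fix a bijection $h:\delta\to\K$ in $V$. Define a surjection $\pi:\delta\to N$ by letting $\pi(\xi)=h(\xi)^G$ if $h(\xi)$ is a name with value in $H(\Theta)$, and $\pi(\xi)=\emptyset$ otherwise. If $x\in P_\mu(\delta)^V$, then $h[x]\in\K$. So $\pi[x]\in\K[G]$, and hence $\pi[x]\in N$. By Lemma~\ref{mainlemma}, applied to a name for a constant sequence, $P_\mu(\delta)^V$ is stationary in $V[G]$. Since $\pi$ is onto, $\{\pi[x]:x\in P_\mu(\delta)^V\}$ is stationary in $P_\mu(N)$.
\end{proof}

\begin{claim}
$N$ is not internally club.
\end{claim}

\begin{proof}
Otherwise Fact~\ref{menas} gives $y\in N\cap P_\mu(N)$ with $y\cap\delta\in\mathcal S_\delta$. We have $y\cap\delta=y\cap\lambda\in\K[G]$. But $\delta$ is the only $\gamma\in D_\mu$ with $y\cap\lambda\in\mathcal S_\gamma$. Thus $\delta\in\K[G]$, contradicting Claim~\ref{nonew}.
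\end{proof}

This proves (4).
\end{proof}

\begin{proof}[Proof of Theorems \ref{patterns} and \ref{separation}]
Define a continuous increasing sequence of cardinals $\kappa_\alpha$, starting with $\kappa_0=\omega$. If $0<\alpha\in X$ and $\kappa_\alpha$ is regular, let $\kappa_{\alpha+1}$ be the least Mahlo cardinal above $\kappa_\alpha$, put $\kappa_\alpha$ into $A$, and set $\lambda_{\kappa_\alpha}=\kappa_{\alpha+1}$. Otherwise let $\kappa_{\alpha+1}=\kappa_\alpha^+$.

Apply Theorem~\ref{general} with $\nu=\omega$ and with $\B$ the completion of $\Add(\omega,\Lambda)$. By (2), $\aleph_\alpha^{V[G]}=\kappa_\alpha$ for all $\alpha$, and $\kappa_\alpha$ is regular in $V[G]$ exactly when it is regular in $V$. Now (3) gives Theorem~\ref{patterns} and (4) gives Theorem~\ref{separation}.
\end{proof}

\section{A Thin Family and a Bound in ZFC}\label{sec-bound}

On a club of $P_\mu(\mu^+)$, a set is determined by its intersection with $\mu$ and any one of its cofinal subsets. This observation is familiar from work on the sizes of clubs, such as Baumgartner's \cite{Baumgartner}. We combine it with the fact that when $\cf\alpha=\mu$, almost every member of $P_\mu(\alpha)$ contains a club in its own supremum.

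\begin{proof}[Proof of Theorem~\ref{bound}]
Fix surjections $f_\beta:\mu\to\beta$ for $0<\beta<\mu^+$, and let $f_0=\emptyset$. For $i<\mu$ and a limit ordinal $\gamma<\mu^+$, let $\X(i,\gamma)$ be the set of $x\in P_\mu(\gamma)$ such that:
\begin{enumerate}[(a)]
\item $x\cap\beta=f_\beta[i]$ for every $\beta\in x$,
\item $x$ contains a closed unbounded subset of $\gamma$.
\end{enumerate}
Let $\X$ be the union of all the $\X(i,\gamma)$. We check the two hypotheses of Lemma~\ref{thin}.

\begin{claim}
$|\X\cap P(\gamma)|\le\mu$ for all $\gamma<\mu^+$.
\end{claim}

\begin{proof}
It is enough to show that each $\X(i,\gamma)$ has size at most $\mu$. If $x\in\X(i,\gamma)$ and $c\subseteq x$ is unbounded in $\gamma$, then $x=\bigcup_{\beta\in c}f_\beta[i]$ by (a). If $\cf\gamma=\omega$, we may take $c$ countable, so $|\X(i,\gamma)|\le\mu^{\aleph_0}=\mu$. If $\cf\gamma>\omega$, then by (b) any two members of $\X(i,\gamma)$ have a common unbounded subset, so they are equal.
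\end{proof}

\begin{claim}
If $\alpha\in\mu^+\cap\cof(\mu)$, then $\X$ contains a club in $P_\mu(\alpha)$.
\end{claim}

\begin{proof}
Let $h:\mu\to\alpha$ be increasing, continuous, and cofinal. Write $\beta_j=f_\alpha(j)$ and $x_i=f_\alpha[i]$. For fixed $j,k<\mu$, the following hold for all sufficiently large $i<\mu$:
\[
f_{\beta_j}[k]\subseteq x_i,\qquad x_k\cap\beta_j\subseteq f_{\beta_j}[i],\qquad h(j)\in x_i,\qquad\beta_j<h(i).
\]
So there is a club $C\subseteq\mu$ of limit ordinals $i$ at which they hold for all $j,k<i$. Let $i\in C$. The first two conditions give $x_i\cap\beta=f_\beta[i]$ for every $\beta\in x_i$. The last two give $h[i]\subseteq x_i\subseteq h(i)$, and $h[i]$ is club in $h(i)$. Thus $x_i\in\X(i,h(i))$, and $\{x_i:i\in C\}$ is the desired club.
\end{proof}

Lemma~\ref{thin} now shows that $\DSS(\mu^+)$ fails.
\end{proof}

\begin{remark}
The converse of Theorem~\ref{bound} is consistent with an arbitrarily large continuum. Let $\eta$ be a successor ordinal and take $X=\eta+1$ in Theorem~\ref{patterns}. By Theorem~\ref{general}(1), the resulting model satisfies $2^{\aleph_0}=\aleph_{\eta+1}$. There, for all regular uncountable $\mu$, $\DSS(\mu^+)$ holds if and only if $\mu<2^{\aleph_0}$, and this holds if and only if $\mu^{\aleph_0}>\mu$.
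\end{remark}

\begin{remark}
Assuming $2^\mu=\mu^+$, Krueger \cite[Theorem 6.5]{Krueger} showed that $\DSS(\mu^+)$ holds if and only if stationarily many $N\in[H(\mu^+)]^\mu$ are internally unbounded but not internally club. So if $\mu$ is regular, $\mu^{\aleph_0}=\mu$, and $2^\mu=\mu^+$, then these two properties agree on a club.
\end{remark}

\section{Prikry Forcing and a Proper Class of Sequences}\label{sec-class}

\subsection{The tools}

A \emph{Prikry-type forcing} is a poset $(\Q,\le)$ with a second ordering ${\le^*}\subseteq{\le}$, called direct extension, such that for every sentence of the forcing language, every condition has a direct extension deciding it.

\begin{fact}[Laver \cite{Laver}]\label{laver}
If $\kappa$ is supercompact and $\eta<\kappa$ is regular, then there is an $\eta$-closed poset of size $\kappa$ forcing that $\kappa$ is \emph{indestructibly supercompact}, that is, supercompact in every further $\kappa$-directed closed extension.
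\end{fact}

The next fact concerns Gitik's Easton support iteration of Prikry-type forcings, in which an extension must be direct at all but finitely many coordinates of the original support. See \cite[Section 6.3]{GitikHB}, and \cite[Section 2]{GK} for a summary.

\begin{fact}[Gitik]\label{iteration}
Let $\theta$ be Mahlo and let $E\subseteq\theta$ be an unbounded set of inaccessible cardinals. Let $\seq{\P_\eta,\dot\Q_\eta}{\eta<\theta}$ be an Easton support iteration of Prikry-type forcings that is trivial outside $E$. Suppose that for $\eta\in E$ we have $|\P_\eta|<\eta$, and that $(\dot\Q_\eta,\le^*)$ is forced to be $\eta$-closed. Then $\P_\theta$ is $\theta$-cc. For $\eta\in E$, the quotient $\P_\theta/\P_\eta$ is of Prikry type with an $\eta$-closed direct extension order, and so adds no bounded subsets of $\eta$.
\end{fact}

\subsection{The proof}

We first treat one interval. The idea of building a Mitchell forcing over Cohen forcing followed by Prikry forcing is due to Cummings and Foreman \cite{CF}.

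\begin{lemma}\label{block}
Suppose that $\kappa$ is indestructibly supercompact, that $2^\sigma=\sigma^+$ for all $\sigma\ge\kappa$, and that $\theta>\kappa$ is an inaccessible limit of Mahlo cardinals. Then there is a Prikry-type forcing $\M^\circ$ of size less than $\theta$, with a $\kappa$-closed direct extension order, which forces that $\kappa$ is a strong limit of cofinality $\omega$ and that $\DSS(\mu^+)$ holds for all regular $\mu\in(\kappa,\kappa^{+\kappa})$.
\end{lemma}

\begin{proof}
Define a continuous sequence $\seq{\kappa_\alpha}{\alpha\le\kappa}$ with $\kappa_0=\kappa^+$. For $\alpha<\kappa$ with $\kappa_\alpha$ regular, put $\kappa_\alpha$ into $A$ and let $\kappa_{\alpha+1}=\lambda_{\kappa_\alpha}$ be the next Mahlo cardinal. If $\kappa_\alpha$ is singular, let $\kappa_{\alpha+1}=\kappa_\alpha^+$. Then $\Lambda=\kappa_\kappa<\theta$.

Let $\dot U$ be an $\Add(\kappa,\Lambda)$-name for a normal measure on $\kappa$, and let $\P$ be $\Add(\kappa,\Lambda)$ followed by Prikry forcing with $\dot U$. We present its conditions as triples $(p,s,\dot Y)$, where the stem $s$ is an actual finite sequence and $\dot Y$ names a member of $\dot U$. The poset $\P$ is $\kappa^+$-cc. It forces that $\kappa$ is a strong limit of cofinality $\omega$, and hence that $\kappa^{\aleph_0}=2^\kappa\ge\Lambda$.

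So Theorem~\ref{general} applies with $\nu=\kappa$ and with $\B$ the completion of $\P$. By parts (1)--(3), the resulting poset $\M$ forces $\Lambda=\kappa^{+\kappa}$ and all the statements in the lemma.

Let $\M^\circ$ consist of the quadruples $(p,s,\dot Y,q)$ with $(p,s,\dot Y)\in\P$ and $q\in\T$, ordered like $\M$ with $\P$ in place of $\B^+$. It embeds densely into $\M$ and has size less than $\theta$. As in Proposition~\ref{projections}, the identity is a projection $\P\times\T\to\M^\circ$. Call an extension in $\M^\circ$ \emph{direct} if it does not change $s$.

\begin{claim}
The direct extension order is $\kappa$-closed.
\end{claim}

\begin{proof}
Let $\seq{(p_i,s,\dot Y_i,q_i)}{i<\eta}$ be descending, where $\eta<\kappa$. Let $p=\bigcup_ip_i$ and let $\dot Y$ name $\bigcap_i\dot Y_i$. For $\delta\in\bigcup_i\dom q_i$, let $q(\delta)$ be the $\B_\delta$-name for the union of the $q_i(\delta)$ if they form a chain, and for $\emptyset$ otherwise. Then $q\in\T$. The condition $(p,s,\dot Y)$ forces the first alternative at every $\delta$, so $(p,s,\dot Y,q)$ is a direct extension of each term of the sequence.
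\end{proof}

\begin{claim}
For every sentence $\varphi$, every $(p,s,\dot Y,q)\in\M^\circ$ has a direct extension deciding $\varphi$.
\end{claim}

\begin{proof}
Let $I\times J$ be $\Add(\kappa,\Lambda)\times\T$-generic and contain $(p,q)$. By Easton's Lemma, $V[I]$ and $V[I\times J]$ have the same subsets of $\kappa$. So $U=\dot U^I$ is a normal measure in both models and defines the same Prikry forcing in both.

Apply the Prikry property in $V[I\times J]$. We get $Z\subseteq\dot Y^I$ in $U$ such that $(s,Z)$ decides whether $\varphi$ holds in the $\M^\circ$-extension induced by $I$, $J$, and the Prikry generic. Since $Z\in V[I]$, it has an $\Add(\kappa,\Lambda)$-name $\dot Z$, which we may assume is forced to be a subset of $\dot Y$ in $\dot U$. Choose $(p',q')\le(p,q)$ in $I\times J$ forcing that $(s,\dot Z)$ makes this particular decision. Then $(p',s,\dot Z,q')$ decides in $\P\times\T$ whether $\varphi$ holds in the induced extension. Since the identity is a projection, the same condition decides $\varphi$ in $\M^\circ$.
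\end{proof}

The two claims finish the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{properclass}]
We define $E$ and an iteration as in Fact~\ref{iteration} by a recursion of length $\theta$. At each step, the next element $\eta$ of $E$ is the least inaccessible cardinal above the supremum of all cardinals used so far and above the size of the iteration so far. Since $\theta$ is an inaccessible limit of inaccessibles, $\eta<\theta$.

Let $\kappa(\eta)$ be the least supercompact cardinal of $V$ above $\eta$. It remains supercompact after the small forcing $\P_\eta$. In that extension let $\mathbb L$ be the $\eta$-closed poset given by Fact~\ref{laver} for $\kappa(\eta)$. As $\P_\eta*\dot{\mathbb L}$ has size $\kappa(\eta)$, it preserves $\GCH$ at and above $\kappa(\eta)$, as well as the Mahlo cardinals above $\kappa(\eta)$. So Lemma~\ref{block} applies after $\mathbb L$, and we let $\Q_\eta=\mathbb L*\dot\M^\circ$.

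Put $(l',\dot m')\le^*(l,\dot m)$ if $l'\le l$ and $l'\Vdash\dot m'\le^*\dot m$. This order is $\eta$-closed. To decide a sentence by a direct extension, first take a name for a direct extension of $\dot m$ that decides it, and then extend $l$ to determine the decision. Thus $\Q_\eta$ is of Prikry type. It has size less than $\theta$, so the recursion continues.

Let $G$ be $\P_\theta$-generic. By Fact~\ref{iteration}, $\theta$ is regular in $V[G]$. For $\eta\in E$, every bounded subset of $\eta$ lies in the extension by $\P_\eta$, where $\eta$ is inaccessible. Hence $\theta$ is inaccessible in $V[G]$. No bounded subsets of $\min E$ are added, so $\CH$ holds.

Finally, let $\eta\in E$, let $\kappa=\kappa(\eta)$, and let $\eta'$ be the next element of $E$. In the extension by $\P_{\eta'}$, the cardinal $\kappa$ has the properties stated in Lemma~\ref{block}, and $\kappa^{+\kappa}<\eta'$. These properties depend only on the bounded subsets of $\eta'$, so they hold in $V_\theta^{V[G]}$. The cardinals $\kappa(\eta)$ are unbounded in $\theta$, which completes the proof.
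\end{proof}

\section{Further directions}

By Theorem~\ref{bound}, under $\CH$ no cardinal below $\aleph_{\omega+2}$ carries a disjoint stationary sequence. The examples in Section~\ref{sec-class} are much larger.

\begin{question}
Is $\DSS(\aleph_{\omega+2})$ consistent with $\CH$, or with $\aleph_\omega$ being a strong limit?
\end{question}

A disjoint stationary sequence above the continuum requires a failure of $\SCH$, but we expect that supercompactness is more than is needed.

\begin{question}
What is the consistency strength of the existence of a regular $\mu>2^{\aleph_0}$ such that $\DSS(\mu^+)$ holds?
\end{question}

\end{document}
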